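\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\usepackage[T1]{fontenc}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Trh}{T_{\rm rh}}
\newcommand{\mA}{m_{A'}}
\newcommand{\mpl}{M_{\rm Pl}}
\newcommand{\Hr}{H_{\rm rad}}
\newcommand{\aem}{\alpha_{\rm em}}
\newcommand{\NLZ}{N_{\rm LZ}}
\newcommand{\Yobs}{Y_{\rm obs}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cR}{{\cal R}}

\title{Exothermic dark matter and the LZ high-recoil event:\\
constraints on arbitrary expansion histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nuclear recoil caused by frozen-in dark matter carries information about
the Universe before nucleosynthesis. For the $248$~keV LUX--ZEPLIN
candidate, this information has so far been extracted at selected masses and
for prescribed expansion laws. We remove both restrictions. We derive the
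minimum freeze-in yield over all histories in which the pressure of the
additional component does not exceed its energy density and the comoving
bath entropy does not decrease, and we construct the history that attains
it. The minimum scales as $D^{-2}$ with the entropy dilution $D$. For
pseudo-Dirac dark matter with a dark-photon mediator, $m_\chi\geq20$~GeV and
$\mA<2m_\chi$, the dark-matter mass and splitting drop out of the resulting
constraint. Given the measured helium abundance, every entropy-conserving
history that reaches $T=m_\chi$ requires $\mA<0.94$~GeV for one expected
recoil, and $\mA<2.0$~GeV at the $95\%$ lower limit on the count. If nothing
is stiffer than radiation, entropy-conserving histories that reach
$T=2m_\chi$ are excluded over this whole mass range. At two published
benchmarks with $m_\chi=45$ and $70$~GeV, the one-recoil limits become
$0.20$ and $0.54$~GeV. An estimate of the in-medium dark-photon population
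also narrows the end of kination at the second benchmark from $23$--$33$~MeV
to $30$--$33$~MeV.
\end{abstract}

\section{Introduction}
\label{sec:intro}
LUX--ZEPLIN (LZ) has observed a nuclear-recoil candidate at
$248\pm23\pm23$~keV in $2.84$ tonne-years of data~\cite{LZ}. Its global
significance is only $2.6\sigma$, and everything below is conditional on its
being a dark-matter event. Down-scattering of a long-lived excited
state~\cite{Graham} explains why no recoils appear at lower
energy~\cite{deLima,Baer,Dent}.

If the mediator is a dark photon, the coupling that produces the recoil also
produces dark matter by freeze-in~\cite{Hall,Heeba}. In a hot
radiation-dominated Universe it produces far too much~\cite{deLima}.
Proposed remedies include a low reheating
temperature~\cite{deLima,Cabo,He} and faster expansion~\cite{Barman}. The
most complete treatment is that of Deka~\cite{Deka}, who computed the
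required reheating temperature $\Trh$ for five power-law histories with a
$0.20$~GeV mediator. That work found that kination starting at $T=m_\chi$
and ending above $5.96$~MeV needs $m_\chi\gtrsim47$~GeV along a particular
line of splittings.

These calculations test the histories that were chosen. They leave open
whether a time-dependent equation of state, several successive components or
a different schedule of entropy release could succeed where a power law
fails. They also leave open how much depends on the chosen masses.

We answer both questions. We first bound from below the coupling needed for
the event, for any splitting. We then minimize the freeze-in yield over all
histories that obey an energy condition and the second law. The minimum
coupling grows as $m_\chi$, while the minimum mass density per unit coupling
falls as $1/m_\chi$. Their product gives the mass-independent constraint of
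Eqs.~\eqref{eq:stiff} and \eqref{eq:Xuniv}, which is our main result. For
histories that conserve entropy it implies a minimum excess of primordial
helium, and hence an upper limit on the mediator mass.

The derivations are analytic and use leading-order rates. Numerical values
follow from the displayed formulas, from the short quadrature in
Appendix~\ref{app:inputs}, or from cited results.

\section{Particle model and recoil normalization}
\label{sec:model}
\subsection{Interactions and benchmarks}
We take two Majorana states $\chi_{L,H}$ of mass $m_\chi$, split by
$\delta\ll m_\chi$~\cite{TSW}. They couple to a dark photon that mixes with
hypercharge~\cite{Holdom},
\begin{equation}
 {\cal L}\supset-\frac{\epsilon}{2c_W}B_{\mu\nu}F'^{\mu\nu}
 +ig_DA'_\mu\bar\chi_L\gamma^\mu\chi_H,\qquad
 \alpha_D=\frac{g_D^2}{4\pi}.
\end{equation}
Throughout, $m_\chi\geq20$~GeV and $\mA<2m_\chi$. The two states make up all
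of the dark matter, so their combined yield satisfies
$m_\chi\Yobs=4.373\times10^{-10}$~GeV.

For comparison we use the benchmarks of Ref.~\cite{Deka},
\begin{equation}
 (m_\chi,\delta,\alpha_D\epsilon^2)=
 \begin{cases}
 (45~{\rm GeV},\ 0.80~{\rm MeV},\ 5.384\times10^{-20})&({\rm A}),\\
 (70~{\rm GeV},\ 0.70~{\rm MeV},\ 1.270\times10^{-19})&({\rm B}).
 \end{cases}
 \label{eq:bench}
\end{equation}
Both have $\mA=0.20$~GeV, $\epsilon=8\times10^{-5}$ and excited fraction
$f_H=1/2$. Each predicts $N_W=1$ recoil between $5.4$ and $270$~keV and
passes the laboratory and photon limits examined in that reference.

\subsection{The minimum coupling}
With $q^2=2m_NE_R$, the rate per unit xenon mass is
\begin{equation}
 \frac{\dd R}{\dd E_R}=
 \frac{8\pi\aem Z^2\alpha_D\epsilon^2\rho_\chi}{m_\chi}\,
 \frac{F^2(q)}{(q^2+\mA^2)^2}
 \left[f_H\,\eta(v_-)+(1-f_H)\,\eta(v_+)\right].
 \label{eq:rate}
\end{equation}
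Here $F$ is the Helm form factor~\cite{Lewin}, $v_\mp$ are the minimum
speeds for down- and up-scattering, and $\eta(v)$ is the halo integral of
the inverse speed above $v$. The splitting enters only through $v_\mp$.
Because $\eta$ is nonincreasing, the bracket is at most $f\eta(0)$, where
$f\leq1$ is the fraction of particles in a state able to scatter. One may
always set $f=1$. If up-scattering is closed, one may set $f=f_H$.

Let $\NLZ$ be the expected number of true recoils between $150$ and
$345$~keV. This interval extends three standard deviations on each side of
the event. A probability of at least $5\%$ for one or more such recoils
requires $\NLZ\geq0.051$. Detector inefficiency would only raise this value.

Minkowski's inequality with exponent $-2$ gives
\begin{equation}
 \int\frac{\dd E_R\,F^2}{(q^2+\mA^2)^2}
 \leq\frac{\int\dd E_R\,F^2}{(\bar q^2+\mA^2)^2},\qquad
 \bar q^4=\frac{\int\dd E_R\,F^2}{\int\dd E_R\,F^2/q^4}.
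\end{equation}
On our interval, Appendix~\ref{app:inputs} finds
$\int\dd E_R\,F^2<0.18$~keV and $\bar q^2>q_0^2\equiv0.043~{\rm GeV}^2$.
The standard halo~\cite{Baxter} has $\rho_\chi=0.3$~GeV\,cm$^{-3}$ and
$\eta(0)=1033$ in natural units. The exposure multiplied by
$8\pi\aem Z^2\rho_\chi$ is $9.42\times10^{22}~{\rm GeV}^4$. Therefore
\begin{equation}
 \alpha_D\epsilon^2\geq1.05\times10^{-22}\,\frac{\NLZ}{f}\,
 \frac{m_\chi}{\rm GeV}\left(1+\frac{\mA^2}{q_0^2}\right)^2 .
 \label{eq:coupling}
\end{equation}
This holds for exothermic, endothermic and elastic scattering alike.

A stronger bound is available at the masses and splittings of A and B. For
$\mA\geq0.20$~GeV, the ratio $(q^2+0.04~{\rm GeV}^2)/(q^2+\mA^2)$ increases
with $q^2$. Below $270$~keV, every xenon isotope has
$q^2\leq q_1^2\equiv0.0684~{\rm GeV}^2$. Hence
\begin{equation}
 \alpha_D\epsilon^2\geq(\alpha_D\epsilon^2)_{\rm A,B}\;N_W
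 \left(\frac{q_1^2+\mA^2}{q_1^2+0.04~{\rm GeV}^2}\right)^2 .
 \label{eq:rescale}
\end{equation}

\section{Nucleosynthesis constraint}
\label{sec:bbn}
Let $\kappa_{10}$ be the ratio of an additional energy density $\rho_\phi$
to the bath density at $T=10$~MeV. For $\rho_\phi\propto a^{-6}$, Dutta and
Scherrer~\cite{Dutta} find that the helium mass fraction rises by
\begin{equation}
 \Delta Y_p=2.4\times10^{-4}\,\kappa_{10}.
 \label{eq:DS}
\end{equation}
If a component with $p_\phi\leq\rho_\phi$ exchanges no energy with the bath,
$a^6\rho_\phi$ cannot decrease. At equal $\kappa_{10}$ it then makes the
later expansion at least as fast as the stiff fluid does. Faster expansion
increases $Y_p$~\cite{Bambi}, so Eq.~\eqref{eq:DS} is a lower bound for
every such component.

The Large Binocular Telescope measures $Y_p=0.2458\pm0.0013$, against a
standard prediction of $0.2467\pm0.0002$~\cite{Yeh}. A Gaussian likelihood
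restricted to $\Delta Y_p\geq0$ gives $\Delta Y_p<2.05\times10^{-3}$ at
$95\%$, or
\begin{equation}
 \sqrt{\kappa_{10}}<2.93 .
 \label{eq:helium}
\end{equation}
For kination this means $\Trh>3.4$~MeV. It takes the place of the
$5.96$~MeV floor used in Ref.~\cite{Deka}, which was derived for a decaying
massive particle~\cite{Barbieri}. Equation~\eqref{eq:DS} has also been
combined with recent helium data in Ref.~\cite{Minotti}, whose limit
corresponds to $\sqrt{\kappa_{10}}<2.3$. We keep the weaker value.

\section{Production in an arbitrary history}
\label{sec:history}
\subsection{Background inequalities}
Consider a flat expanding Universe with $3\mpl^2H^2=\rho=\rho_R(T)+\rho_\phi$,
where $\mpl=2.435\times10^{18}$~GeV. The bath consists of the Standard Model
and the mediator. Its entropy density is $s=2\pi^2g_sT^3/45$, with $g_s(T)$
nondecreasing and below $110$, and its sound speed satisfies $c_s^2\leq1/3$.
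We write $3\mpl^2\Hr^2=\rho_R$. All other components are collected in
$\rho_\phi$.

Choose any time $t_0$, with bath temperature $T_0$. From then on we assume
only that
\begin{equation}
 \rho_\phi\geq0,\qquad p_\phi\leq w\rho_\phi,\qquad
 \frac{\dd S}{\dd t}\geq0,\qquad S\equiv sa^3,
 \label{eq:class}
\end{equation}
for some constant $1/3\leq w\leq1$. The constant $w$ is a ceiling, below
which the equation of state may vary freely. The choice $w=1$ admits any
mixture of matter, radiation and canonical scalar fields with nonnegative
potentials. The temperature need not be monotonic.

Let $t_*>t_0$ be a reference time with $4~{\rm MeV}\leq T_*\leq1$~GeV, and
define
\begin{equation}
 D=\frac{S(\infty)}{S(t_0)},\qquad D_*=\frac{S(t_*)}{S(t_0)}\leq D,\qquad
 \kappa_*=\frac{\rho_\phi(t_*)}{\rho_R(T_*)} .
\end{equation}
We compare the actual bath with one that cools adiabatically from $t_0$. Its
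temperature $\bar T(a)$ is defined by $s(\bar T)a^3=S(t_0)$, and its density
is $\bar\rho=\rho_R(\bar T)$. The entropy condition gives
\begin{equation}
 T(a)\geq\bar T(a).
 \label{eq:Tbound}
\end{equation}

To bound the expansion rate, put $u(T)=w\rho_R-p_R$. Since
$\dd u=(w-c_s^2)\,\dd\rho_R$, this function is nondecreasing and
nonnegative. Energy conservation for the whole Universe and for the
comparison bath gives
\begin{align}
 \frac{\dd\rho}{\dd\ln a}&=-3(\rho+p_R+p_\phi)\geq-3(1+w)\rho+3u(T),\\
 \frac{\dd\bar\rho}{\dd\ln a}&=-3(1+w)\bar\rho+3u(\bar T).
\end{align}
Subtracting and using Eq.~\eqref{eq:Tbound}, we find that
$a^{3(1+w)}(\rho-\bar\rho)$ cannot decrease. For $t_0\leq t\leq t_*$ this
implies
\begin{equation}
 H^2\leq\bar H^2\equiv\frac{1}{3\mpl^2}
 \left[\bar\rho+(\rho_*-\bar\rho_*)
 \left(\frac{a_*}{a}\right)^{3(1+w)}\right],\qquad
 \frac{a_*^3}{a^3}=\frac{D_*\,s(\bar T)}{s(T_*)} .
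 \label{eq:Hbound}
\end{equation}
The initial state thus limits how cold the bath can be, and the final state
limits how fast the Universe can expand.

\subsection{Collision term}
For all Standard Model fermions except the top quark, the spin-averaged
cross section for $f\bar f\to\chi_L\chi_H$ at squared energy $\hat s$ sums
to~\cite{Deka}
\begin{equation}
 \sigma(\hat s)=\frac{4\pi\aem\alpha_D\epsilon^2}{3}\,
 \frac{(\hat s+2m_\chi^2)\,\beta}{(\hat s-\mA^2)^2}\,\cR(y),\qquad
 \beta=\sqrt{1-\frac{4m_\chi^2}{\hat s}} .
 \label{eq:sigma}
\end{equation}
We have factored the dark-photon propagator out of the amplitude. What
remains depends on $y=\hat s/(\hat s-m_Z^2+im_Z\Gamma_Z)$,
\begin{align}
 \cR(y)&=\sum_fN_c^f\left[
 \left|Q_f-\frac{T_{3f}-2Q_fs_W^2}{2c_W^2}\,y\right|^2
 +\left|\frac{T_{3f}}{2c_W^2}\,y\right|^2\right]\nonumber\\
 &=\frac{20}{3}-2.494\,{\rm Re}\,y+3.088\,|y|^2\;\geq\;\cR_0\equiv6.16 .
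 \label{eq:R}
\end{align}
We used $s_W^2=0.23122$ and the sums $\sum N_cQ^2=20/3$, $\sum N_cQT_3=5$
and $\sum N_cT_3^2=21/4$. The last step completes the square. It holds for
every complex $y$, so it is unaffected by thermal shifts of the $Z$ mass or
width.

For Maxwell--Boltzmann initial states, the number of dark particles produced
per unit volume and time is
\begin{equation}
 \cC_{\rm MB}(T)=\frac{T}{4\pi^4}\int_{4m_\chi^2}^\infty\dd\hat s\,
 \hat s^{3/2}\sigma(\hat s)K_1(\sqrt{\hat s}/T).
 \label{eq:C}
\end{equation}
We denote the Standard Model source with quantum statistics by $\cC(T)$. It
increases with $T$ because every occupation number does. Setting
$\cR=\cR_0$ and $\mA=0$ in Eq.~\eqref{eq:sigma}, and omitting all other
channels, gives a smaller increasing source $\cC_0(T)$. Mediator fusion and
any initial abundance add to the yield and can be dropped in a lower bound.

\subsection{Minimum yield and entropy dilution}
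\label{sec:minimum}
Annihilation is controlled in Sec.~\ref{sec:consistency}. Without it, the
comoving number grows as $\dd N_\chi/\dd\ln a=a^3\cC(T)/H$. By
Eqs.~\eqref{eq:Tbound} and \eqref{eq:Hbound}, this is at least
$a^3\cC(\bar T)/\bar H$ at every scale factor up to $a_*$. Dividing by the
final entropy $DS(t_0)$ gives
\begin{equation}
 Y\geq Y_{\min}\equiv\frac1D\int_0^{T_0}\dd\ln\bar T\,
 \frac{J(\bar T)\,\cC(\bar T)}{s(\bar T)\,\bar H(\bar T)},\qquad
 J=1+\frac13\frac{\dd\ln g_s}{\dd\ln T}.
 \label{eq:Ymin}
\end{equation}
Here $\bar H$ is evaluated at $D_*=D$, which is allowed because $\bar H$
increases with $D_*$ at fixed $\bar T$. We have also extended the integral
to zero, since production below $1$~GeV is suppressed by
$e^{-2m_\chi/T}\leq e^{-40}$.

No larger bound is possible at fixed $(w,T_0,T_*,\kappa_*,D)$. To see this,
let $\phi$ have $p_\phi=w\rho_\phi$ and the density given by the second term
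in the bracket of Eq.~\eqref{eq:Hbound}. Keep it decoupled until $t_*$, and
then let it transfer the energy density $\rho_R(T_*)-\bar\rho_*$ to the
bath. In the limit of a rapid transfer, $T=\bar T$ and $H=\bar H$ throughout
production, and the yield from $\cC$ equals $Y_{\min}$.

These extremal histories depend continuously on $D$ and $\kappa_*$, and
reduce to the standard one at $D=1$, $\kappa_*=0$. Suppose the standard
history overproduces. The intermediate value theorem then shows that
\emph{the source $\cC$ can give the observed abundance with dilution at most
$D$ and residual density ratio at most $\kappa_*$ if and only if
$Y_{\min}\leq\Yobs$}.

A simpler necessary condition follows from $u\geq0$, which implies
$\bar\rho\leq\bar\rho_*(a_*/a)^{3(1+w)}$ and hence
$\bar H\leq H_*(a_*/a)^{3(1+w)/2}$. Inserting this in Eq.~\eqref{eq:Ymin}
gives
\begin{equation}
 D^{(3+w)/2}\sqrt{1+\kappa_*}\geq
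 \frac{s(T_*)^{(1+w)/2}}{\Hr(T_*)}\,\frac{I_w}{\Yobs},\qquad
 I_w=\int_0^{T_0}\dd\ln T\,\frac{J\,\cC}{s^{(3+w)/2}} .
 \label{eq:general}
\end{equation}
One power of $D$ is the usual dilution. The remaining power arises because
the energy that later heats the bath also speeds up the expansion during
production.

We need three cases of this result:
\begin{align}
 D^2\sqrt{1+\kappa_*}&\geq X\,\frac{T_*}{10~{\rm MeV}}&&(w=1),
 \label{eq:stiff}\\
 \sqrt{\kappa_{10}+10^{-4}}&\geq X&&(w=1,\ D=1),
 \label{eq:adiabatic}\\
 D^{5/3}\sqrt{1+\kappa_*}&\geq X'&&(w=1/3).
 \label{eq:soft}
\end{align}
All particle physics is contained in
\begin{equation}
 X=1.058\times10^{17}~{\rm GeV}^2\,\frac{I_1}{\Yobs},\qquad
 X'=2.59\,\mpl\,\frac{I_{1/3}}{\Yobs}.
 \label{eq:Xdef}
\end{equation}
The coefficients are $s/\Hr$ and $s^{2/3}/\Hr$ at $10$~MeV, with $10.75$
degrees of freedom. Additional species at higher $T_*$ strengthen the
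inequalities. Equation~\eqref{eq:adiabatic} comes directly from
Eq.~\eqref{eq:Ymin} with $T_*=10$~MeV. For $D=1$, the $\bar\rho$ term in
$\bar H^2$ is equivalent to adding less than $(T_*/T)^2$ to $\kappa_{10}$,
and this is below $10^{-4}$ during production.

\section{Freeze-in consistency and mediator population}
\label{sec:consistency}
A general history might produce particles and later destroy them. To control
this possibility, write $\dot N_\chi=a^3\cC-\Lambda(t)N_\chi^2/a^3$. The
annihilation coefficient $\Lambda(t)$ is bounded by the largest value
$\Lambda_{\max}$ of $\sigma v$, whatever the dark momentum distribution. Let
$P(t)\geq N_\chi(t)$ be the solution without annihilation, with the same
initial value. Then
\begin{equation}
 \frac{\dd}{\dd t}\frac{P}{N_\chi}
 =\frac{\dot P}{N_\chi}\left(1-\frac{P}{N_\chi}\right)+\frac{\Lambda P}{a^3}
 \leq\frac{\Lambda_{\max}P(\infty)}{a^3}.
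\end{equation}
We integrate from $P/N_\chi=1$, use $H\geq\Hr(\bar T)$, and multiply by
$S(\infty)/P(\infty)$. The result is
\begin{equation}
 \frac1Y\leq\frac1{Y_{\min}}
 +D\Lambda_{\max}\int_0^{T_0}\dd\ln T\,\frac{Js}{\Hr}.
\end{equation}
The integral is at most about $15\mpl T_0$. Annihilation therefore leaves
the requirement $Y_{\min}\leq\Yobs$ unchanged provided
\begin{equation}
 D\,\Lambda_{\max}\,\frac{T_0}{m_\chi}\ll6\times10^{-11}~{\rm GeV}^{-2}.
 \label{eq:regime}
\end{equation}
We take this as the definition of the freeze-in regime and assume it below.
Both benchmarks have $\Lambda_{\max}<10^{-20}~{\rm GeV}^{-2}$, even on the
$Z$ pole.

Fusion, $A'A'\to\chi\chi$, cannot weaken our bounds, but it determines how
closely the full model approaches them. For kination at B with
$T_0=m_\chi$, Ref.~\cite{Deka} finds $\Trh=33.1$~MeV without fusion and
$23.3$~MeV with thermal mediators. We now estimate the actual contribution.
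The estimate assumes no initial mediators, uses the hard-thermal-loop photon
self-energy of the light fermions, and neglects the $Z$ admixture. None of
the exclusions in Sec.~\ref{sec:results} relies on it.

A relativistic mediator of momentum $k$ relaxes toward its thermal
occupation at the rate~\cite{An,Redondo,Hambye}
\begin{equation}
 \Gamma=\lambda\,\frac{\epsilon^2\mA^2}{k},\qquad
 \lambda=\frac{\mA^2|{\rm Im}\,\Pi|}{|\mA^2-\Pi|^2}
 \leq\frac{\mA^2}{2|\mA^2-{\rm Re}\,\Pi|}.
\end{equation}
Transverse modes have ${\rm Re}\,\Pi\geq\omega_p^2\simeq(0.26T)^2$, and
their population is negligible. Longitudinal modes have~\cite{Braaten}
\begin{equation}
 \frac{{\rm Re}\,\Pi}{\mA^2}\simeq\frac{3\omega_p^2}{k^2}
 \left(\ln\frac{2k}{\mA}-1\right).
\end{equation}
For $T\leq70$~GeV and $k\geq1.5T$ this is below $0.54$, so
$\lambda\lesssim1.1$. Softer modes can be resonant, and we allow them their
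full thermal occupation.

In any pair above threshold, the harder mediator has $k\geq m_\chi$. Suppose
first that it also has $k\geq1.5T$. During kination $\Gamma/H$ is bounded by
a multiple of $a^4$, so its occupation relative to equilibrium is at most
\begin{equation}
 \int\Gamma\,\dd t\lesssim\frac{1.1\,\epsilon^2\mA^2}{4m_\chi H}
 \lesssim1.1\left(\frac{21~{\rm GeV}}{T}\right)^3 .
 \label{eq:tau}
\end{equation}
We used $g_s\geq86$ and $s/H\leq3.8\times10^{17}~{\rm GeV}^2$, which holds
for $\Trh\leq33.1$~MeV. The thermal longitudinal source $\cC_L$ is given by
Eq.~\eqref{eq:C} with $\sigma=\sigma_L\beta^3/2$ and Bose statistics, where
$\sigma_L=2\pi\alpha_D^2\delta^2/\mA^4=7.6\times10^{-25}~{\rm GeV}^{-2}$
\cite{Deka}. Weighting it by Eq.~\eqref{eq:tau} and using
Eq.~\eqref{eq:M9} adds at most $0.023$ to $X$.

In the remaining pairs, both momenta lie between $2T/3$ and $3T/2$, and
$T>2m_\chi/3$. The thermal density in this range is $n<0.028T^3$, and
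$\beta^3<0.42$. Their source is below $4\sigma_L\beta^3n^2$ and adds at most
$0.005$ to $X$.

The Standard Model contribution at B is $X\simeq0.28$, as shown below.
Fusion thus changes it by at most about $10\%$, and kination ends at
\begin{equation}
 \Trh\simeq30\text{--}33~{\rm MeV}.
 \label{eq:TrhB}
\end{equation}
Reaching $23$~MeV would require an additional source of dark photons.

\section{Results}
\label{sec:results}
\subsection{A mass-independent constraint}
We insert $\cC\geq\cC_0$, $J\geq1$ and $g_s\leq110$ in Eq.~\eqref{eq:Xdef}.
For $T_0\geq m_\chi$, the moments in Appendix~\ref{app:moments} give
\begin{align}
 X&\geq1.30\times10^{20}\,\alpha_D\epsilon^2\,\frac{\rm GeV}{m_\chi}
 \left(1-0.52\,\frac{m_\chi^2}{T_0^2}\right),\label{eq:Xc}\\
 X'&\geq3.4\times10^{22}\,\alpha_D\epsilon^2
 \left(1-0.87\,\frac{m_\chi}{T_0}\right).\label{eq:Xpc}
\end{align}
Eliminating the coupling with Eq.~\eqref{eq:coupling}, we obtain
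\begin{align}
 X&\geq0.0136\,\frac{\NLZ}{f}\left(1+\frac{\mA^2}{q_0^2}\right)^2
 \left(1-0.52\,\frac{m_\chi^2}{T_0^2}\right),\label{eq:Xuniv}\\
 X'&\geq3.5\,\frac{\NLZ}{f}\,\frac{m_\chi}{\rm GeV}
 \left(1+\frac{\mA^2}{q_0^2}\right)^2
 \left(1-0.87\,\frac{m_\chi}{T_0}\right).\label{eq:Xpuniv}
\end{align}
Equation~\eqref{eq:Xuniv} does not contain $\alpha_D$, $\epsilon$ or
$\delta$. The dark-matter mass appears only in the last factor, which lies
between $0.48$ and $1$.

These general bounds give away some strength at any particular point. At the
benchmarks we can instead read $X$ from the kination yields of
Ref.~\cite{Deka}, because kination is the extremal history for $D=1$. For A,
with $T_0=m_\chi$ and $\Trh=5.96$~MeV, that calculation gives
$Y/\Yobs=1.95$. It gives $0.106$ when $Z$ exchange is removed from the
fermion amplitude. The latter number contains all of the fusion yield, so we
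subtract it in full. For B we use the fusion-free solution $\Trh=33.1$~MeV,
where an ideal gas has $s/\Hr\simeq3.8\times10^{17}~{\rm GeV}^2$. Since $X$
increases with $T_0$,
\begin{equation}
 X_{\rm A}\geq(1.95-0.106)\,\frac{10}{5.96}\simeq3.09,\qquad
 X_{\rm B}\gtrsim\frac{1.058}{3.8}\simeq0.28\qquad(T_0\geq m_\chi).
 \label{eq:XAB}
\end{equation}
Equation~\eqref{eq:rescale} extends these values to heavier mediators and
other event counts.

\subsection{Entropy-conserving histories}
For $D=1$, Eqs.~\eqref{eq:DS} and \eqref{eq:adiabatic} turn the recoil into
a minimum helium excess,
\begin{equation}
 \Delta Y_p\gtrsim2.4\times10^{-4}X^2,
\end{equation}
within the linear range of Eq.~\eqref{eq:DS}. The helium measurement then
requires $X<2.93$. Table~\ref{tab:limits} lists the resulting limits on the
mediator mass.

\begin{table}[t]
\centering
\caption{Upper limits on $\mA$ in GeV, valid for every entropy-conserving
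history with $p_\phi\leq\rho_\phi$. The count is $\NLZ$ in the first four
rows and $N_W$ in the last two. The helium bound and the count $0.051$ are
separate one-sided $95\%$ limits.}
\label{tab:limits}
\begin{tabular}{@{}llcc@{}}
\toprule
Particle parameters & Temperature reached & Count $1$ & Count $0.051$\\
\midrule
Any $m_\chi$, $\delta$, $f$ & $T_0\geq m_\chi$ & $0.94$ & $2.0$\\
Any $m_\chi$, $\delta$, $f$ & $T_0\gg m_\chi$ & $0.77$ & $1.7$\\
Any $m_\chi$, $\delta$ with $f=1/2$ & $T_0\geq m_\chi$ & $0.78$ & $1.7$\\
Any $m_\chi$, $\delta$ with $f=1/2$ & $T_0\gg m_\chi$ & $0.64$ & $1.4$\\
\midrule
$m_\chi$, $\delta$ of A & $T_0\geq m_\chi$ & $0.20$ & $0.64$\\
$m_\chi$, $\delta$ of B & $T_0\geq m_\chi$ & $0.54$ & $1.22$\\
\bottomrule
\end{tabular}
\end{table}

The general limits scale approximately as the fourth root of the recoil
normalization. A factor of two in the nuclear response or in
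$\rho_\chi\eta(0)$ moves them by about $20\%$. This is why a useful limit
survives the Poisson uncertainty of a single event.

Benchmark A predicts $\Delta Y_p\gtrsim2.3\times10^{-3}N_W^2$ and needs
$N_W<0.95$. Such a count is compatible with one event, so neither benchmark
is excluded at $\mA=0.20$~GeV. Along the line of splittings scanned in
Ref.~\cite{Deka}, the published yields correspond to $X\simeq19$, $7.5$ and
$1.7$ at $m_\chi=40$, $45$ and $47.2$~GeV. The one-recoil mass threshold
therefore lies between $45$ and $47.2$~GeV. No other entropy-conserving
history in our class can lower it.

If nothing is stiffer than radiation, a light mediator does not help. Take
$T_0\geq2m_\chi$ and the weakest case of Eq.~\eqref{eq:Xpuniv}, namely
$m_\chi=20$~GeV, $\mA=0$, $f=1$ and $\NLZ=0.051$. Then $X'\geq2$, and
Eq.~\eqref{eq:soft} with $D=1$ requires $\kappa_{10}\geq3$. Such a component
redshifts no faster than radiation and is equivalent to at least $18$ extra
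neutrino species. The observational limit is
$\Delta N_\nu\leq0.125$~\cite{Yeh}. A freeze-in interpretation with
$T_0\geq2m_\chi$ thus requires either entropy release or a component stiffer
than radiation.

\subsection{Minimum dilution}
Now let $t_*$ be the end of a reheating phase, with $\kappa_*\leq1$ and
$T_*\geq5.96$~MeV. Equations~\eqref{eq:stiff} and \eqref{eq:soft} become
\begin{equation}
 D\geq(0.42X)^{1/2}\quad(w=1),\qquad
 D\geq(X'/\sqrt2)^{3/5}\quad(w=1/3).
\end{equation}
The reference point of Ref.~\cite{deLima} has $m_\chi=45$~GeV, $\mA=1$~GeV
and $\alpha_D\epsilon^2=3.4\times10^{-17}$. Rescaling $X_{\rm A}$ gives
$X\geq1950$. If the bath ever reached $45$~GeV, its entropy must then have
grown by a factor of at least $28$. Benchmark B, with $T_0\gg m_\chi$ and no
stiff component, has $X'\geq4300$ and needs $D\gtrsim120$.

By contrast, the abundance puts no lower limit on the reheating temperature.
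Suppose that radiation domination starting at $T_*$ underproduces, while
radiation domination starting at $T_0$ overproduces. The extremal history
with $\kappa_*=0$ interpolates between these two yields as $D$ runs from
infinity to one, so some $D$ gives $\Yobs$. A definite value of $\Trh$
therefore follows only after a cooling law has been chosen.

\section{Relation to recent work}
\label{sec:related}
The exothermic dark-photon interpretation and its overproduction problem
were set out in Ref.~\cite{deLima}. Our closest predecessor is
Ref.~\cite{Deka}. We take from it the benchmarks, the production amplitudes,
the treatment of quantum statistics and the yields in Eq.~\eqref{eq:XAB}. We
do not revise its temperatures for specific entropy-producing histories. The
new elements are the minimization over histories, the elimination of
$m_\chi$ and $\delta$, the limits on $\mA$ and $D$, and
Eq.~\eqref{eq:TrhB}.

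The suppression of freeze-in by kination and other fast power-law expansions
is well known~\cite{Redmond,Visinelli,DEramo}. Reference~\cite{DEramo}
includes a nucleosynthesis bound and evaluates Bessel moments like those in
Appendix~\ref{app:moments}. Dilution by an early matter era was studied in
Ref.~\cite{Co}, and Ref.~\cite{Allahverdi} used the dark-matter abundance to
bound the duration of such an era. General power-law reheating is treated in
Refs.~\cite{Bernal,DekaGeneral}. The link between low reheating and direct
detection predates the LZ event~\cite{Boddy}. All of these works specify a
family of backgrounds. We have not found Eq.~\eqref{eq:Ymin} or its converse
in the literature.

Barman~\cite{Barman} considers $0.5$ and $1$~TeV dark matter with a $1$~GeV
mediator and kination-like expansion ending at $2.5$ and $21$~GeV. Both
points have $\alpha_D\epsilon^2/m_\chi\geq2.2\times10^{-19}~{\rm GeV}^{-1}$.
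For $T_0\gg m_\chi$, Eq.~\eqref{eq:Xc} gives $X\geq28$, so kination would
have to continue below $0.4$~MeV. We therefore do not reproduce the
abundances quoted there, and we have not identified the origin of the
difference. Appendix~\ref{app:inputs} checks our normalization against
Ref.~\cite{Deka}.

\section{Conclusions}
\label{sec:conclusions}
We have determined the smallest freeze-in yield allowed by an energy
condition and the second law. It is reached when the stiffest permitted
component releases its entropy as late as possible. The derivation uses only
that the source increases with temperature, so it also applies to other
freeze-in models.

For a dark-photon interpretation of the LZ event, the result constrains the
expansion history independently of the dark-matter mass and splitting. If
the bath reached $T=m_\chi$ and its entropy was conserved afterwards, the
mediator must be lighter than $0.94$~GeV for one expected recoil. The limit
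is $2.0$~GeV at the $95\%$ lower limit on the count. A heavier mediator
would imply entropy release, of at least the amount given by
Eq.~\eqref{eq:stiff}.

These limits do not cover a bath that stayed well below $m_\chi$, a
component with $p_\phi>\rho_\phi$, a modified Friedmann equation, or loss of
bath entropy to a hidden sector. They also do not apply when annihilation
violates Eq.~\eqref{eq:regime}, as in thermal
freeze-out~\cite{deLima,Kim} or with a dark sink~\cite{Sink}.

\appendix
\section{Moments of the collision term}
\label{app:moments}
For massless initial particles, the quantum source is
$\sum_{j,k\geq1}c_jc_k\,\cC_{\rm MB}(T/\sqrt{jk})$, with $c_j=(-1)^{j+1}$ for
fermions and $c_j=1$ for bosons~\cite{Deka}. Define
$\zeta_c(x)=\sum_jc_jj^{-x}$. Using
$\int_0^\infty\dd x\,x^{n-2}K_1(x)=2^{n-3}\Gamma(n/2)\Gamma(n/2-1)$ in
Eq.~\eqref{eq:C}, we find
\begin{equation}
 \int_0^\infty\frac{\dd T}{T^{n+1}}\,\cC
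 =\frac{2^{n-5}}{\pi^4}\,\Gamma\!\left(\frac n2\right)
 \Gamma\!\left(\frac n2-1\right)\zeta_c^2\!\left(\frac n2\right)
 \int\dd\hat s\,\hat s^{2-n/2}\sigma(\hat s).
 \label{eq:moment}
\end{equation}
The cases $w=1$ and $w=1/3$ correspond to $n=6$ and $n=5$. With
$x=4m_\chi^2/\hat s$ and $h(x)=(1+x/2)\sqrt{1-x}$, the required integrals
are
\begin{equation}
 \int_0^1\dd x\,h(x)=\frac45,\qquad
 \int_0^1\frac{\dd x}{\sqrt x}\,h(x)=\frac{9\pi}{32}.
\end{equation}

To restrict the moments to $T<T_0$, we bound their tails. Since
$h^2=1-3x^2/4-x^3/4\leq1$, the source $\cC_0$ is at most its massless limit,
\begin{equation}
 \cC_0(T)\leq\zeta_c^2(2)\,c_0\cR_0T^4,\qquad
 c_0=\frac{4\aem\alpha_D\epsilon^2}{3\pi^3}.
\end{equation}
Subtracting the integral of this bound above $T_0$ gives
\begin{align}
 \int_0^{T_0}\frac{\dd T}{T^7}\,\cC_0&\geq c_0\cR_0
 \left[\frac{4\zeta_c^2(3)}{5m_\chi^2}-\frac{\zeta_c^2(2)}{2T_0^2}\right],
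 \label{eq:M6}\\
 \int_0^{T_0}\frac{\dd T}{T^6}\,\cC_0&\geq c_0\cR_0
 \left[\frac{27\pi^2\zeta_c^2(5/2)}{256\,m_\chi}
 -\frac{\zeta_c^2(2)}{T_0}\right].
 \label{eq:M5}
\end{align}
For fermions, $\zeta_c^2=0.6765$, $0.7520$ and $0.8128$ at arguments $2$,
$5/2$ and $3$. With $s/T^3\leq48.25$ and $\aem=1/137$, these inequalities
give Eqs.~\eqref{eq:Xc} and \eqref{eq:Xpc}.

For longitudinal fusion we need $n=9$ with Bose statistics. Using
$\int\dd\hat s\,\hat s^{-5/2}\beta^3=\pi/(128m_\chi^3)$, we obtain
\begin{equation}
 \int_0^\infty\frac{\dd T}{T^{10}}\,\cC_L
 =\frac{67.5\,\sigma_L}{8\pi^4m_\chi^3}.
 \label{eq:M9}
\end{equation}

\section{Recoil inputs and normalization checks}
\label{app:inputs}
The Helm form factor is $F=3j_1(qR_1)e^{-q^2d^2/2}/(qR_1)$ with $d=0.9$~fm.
We represent natural xenon, of mean mass number $131.3$, by $^{131}$Xe. It
has $R_1=5.836$~fm and $m_N=121.9$~GeV, which gives
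\begin{center}
\begin{tabular}{@{}lccccccc@{}}
\toprule
$E_R$ [keV] & $150$ & $180$ & $210$ & $240$ & $270$ & $307.5$ & $345$\\
\midrule
$10^2q^2$ [GeV$^2$] & $3.66$ & $4.39$ & $5.12$ & $5.85$ & $6.58$ & $7.50$ & $8.41$\\
$10^3F^2$ & $3.43$ & $2.50$ & $1.14$ & $0.292$ & $0.012$ & $0.058$ & $0.163$\\
\bottomrule
\end{tabular}
\end{center}
Simpson's rule on either side of $270$~keV yields
$\int\dd E_R\,F^2=0.174$~keV and
$\int\dd E_R\,F^2/q^4=90.4~{\rm keV\,GeV}^{-4}$. Thus
$\bar q^2=0.0439~{\rm GeV}^2$. Section~\ref{sec:model} rounds both inputs in
the conservative direction.

For the truncated Maxwellian halo,
\begin{equation}
 \eta(0)=\frac1{v_E}\,
 \frac{{\rm erf}\,x_E-2x_Ee^{-x_{\rm esc}^2}/\sqrt\pi}
 {{\rm erf}\,x_{\rm esc}-2x_{\rm esc}e^{-x_{\rm esc}^2}/\sqrt\pi},\qquad
 x_i=\frac{v_i}{v_0}.
\end{equation}
With $(v_0,v_E,v_{\rm esc})=(238,254,544)$~km\,s$^{-1}$, this equals
$(290~{\rm km\,s^{-1}})^{-1}$.

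As a check of the production normalization, we can retain the full vacuum
$Z$ propagator. For $T_0\to\infty$ and $\mA\ll m_\chi$, the factor
$4\cR_0/5$ in Eq.~\eqref{eq:M6} is replaced by
$\Phi=\int_0^1\dd x\,h\,\cR$. Put $z=(m_Z^2-im_Z\Gamma_Z)/(4m_\chi^2)$, so
that $y=1/(1-zx)$. The substitution $x=1-t^2$ gives
\begin{equation}
 G\equiv\int_0^1\dd x\,\frac{z\,h(x)}{1-zx}
 =\frac83+b^2-b(3+b^2)\arctan\frac1b,\qquad b^2=\frac1z-1,
\end{equation}
and therefore
\begin{equation}
 \Phi=\frac{16}{3}-2.494\,{\rm Re}\,\frac Gz
 +3.088\,\frac{{\rm Im}\,G}{{\rm Im}\,z}.
\end{equation}
At A, $z=1.0266-0.0281i$ and $G=2.221-0.734i$, so $\Phi=80.6$. This gives
$X=2.55\,(110/g_s)^2$. Production is dominated by the $Z$ pole at
$T\simeq20$~GeV, where $g_s\simeq92$. The fraction of the pole contribution
generated below $T_0=45$~GeV is
$\frac1{16}\int_{m_Z/T_0}^\infty\dd x\,x^4K_1(x)=0.90$. We obtain
$X\simeq3.3$, in agreement with the value $1.95\times10/5.96=3.27$ implied
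by the numerical calculation of Ref.~\cite{Deka}.

\begin{thebibliography}{99}
\bibitem{LZ} LZ Collaboration, \emph{Search for dark matter particle
interactions in an extended nuclear recoil energy window with the LUX-ZEPLIN
(LZ) experiment}, arXiv:2609.02823.
\bibitem{Graham} P.~W.~Graham, R.~Harnik, S.~Rajendran and P.~Saraswat,
\emph{Exothermic dark matter}, arXiv:1004.0937.
\bibitem{deLima} C.~H.~de Lima, \emph{Exothermic dark matter at LZ},
arXiv:2609.05204.
\bibitem{Baer} H.~Baer and V.~Barger, \emph{Exothermic dark matter and the
248 keV nuclear recoil in LUX-ZEPLIN}, arXiv:2609.06153.
\bibitem{Dent} J.~B.~Dent and J.~L.~Newstead, \emph{Exothermic and
endothermic inelastic dark matter interpretations at LZ: sideband
constraints and future prospects}, arXiv:2609.04673.
\bibitem{Hall} L.~J.~Hall, K.~Jedamzik, J.~March-Russell and S.~M.~West,
\emph{Freeze-in production of FIMP dark matter}, arXiv:0911.1120.
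\bibitem{Heeba} S.~Heeba, T.~Lin and K.~Schutz, \emph{Inelastic freeze-in},
arXiv:2304.06072.
\bibitem{Cabo} D.~Cabo-Almeida, F.~Costa, D.~Feiteira and V.~Oliveira,
\emph{A freeze-in interpretation of the LZ high-energy nuclear recoil
event}, arXiv:2609.13130.
\bibitem{He} X.-G.~He, X.~Hong and S.~Jeesun, \emph{Hadrophilic inelastic
freeze-in dark matter in $q_1-q_2$ gauge extension and the high energy LZ
event}, arXiv:2609.15714.
\bibitem{Barman} B.~Barman, \emph{Did LZ see modified cosmology?},
arXiv:2609.15118.
\bibitem{Deka} K.~Deka, \emph{Exothermic dark-photon dark matter and the LZ
high-recoil event: finite-reheating constraints}, arXiv:2610.18974.
\bibitem{TSW} D.~Tucker-Smith and N.~Weiner, \emph{Inelastic dark matter},
hep-ph/0101138.
\bibitem{Holdom} B.~Holdom, Phys.\ Lett.\ B \textbf{166} (1986) 196.
\bibitem{Lewin} J.~D.~Lewin and P.~F.~Smith, Astropart.\ Phys.\ \textbf{6}
(1996) 87.
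\bibitem{Baxter} D.~Baxter et al., \emph{Recommended conventions for
reporting results from direct dark matter searches}, arXiv:2105.00599.
\bibitem{Dutta} S.~Dutta and R.~J.~Scherrer, \emph{Big Bang nucleosynthesis
with a stiff fluid}, arXiv:1006.4166.
\bibitem{Bambi} C.~Bambi, M.~Giannotti and F.~L.~Villante, Phys.\ Rev.\ D
\textbf{71} (2005) 123524, astro-ph/0503502.
\bibitem{Yeh} T.-H.~Yeh et al., \emph{The LBT $Y_p$ Project V: cosmological
implications of a new determination of primordial $^4$He}, arXiv:2601.22239.
\bibitem{Barbieri} N.~Barbieri et al., \emph{Current constraints on
cosmological scenarios with very low reheating temperatures},
arXiv:2501.01369.
\bibitem{Minotti} A.~Minotti et al., \emph{Cosmic birefringence from a stiff
axion field and its cosmological implications}, arXiv:2610.27082.
\bibitem{An} H.~An, M.~Pospelov and J.~Pradler, \emph{New stellar
constraints on dark photons}, arXiv:1302.3884.
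\bibitem{Redondo} J.~Redondo and G.~Raffelt, \emph{Solar constraints on
hidden photons re-visited}, arXiv:1305.2920.
\bibitem{Hambye} T.~Hambye, M.~H.~G.~Tytgat, J.~Vandecasteele and
L.~Vanderheyden, \emph{Dark matter from dark photons: a taxonomy of dark
matter production}, arXiv:1908.09864.
\bibitem{Braaten} E.~Braaten and D.~Segel, Phys.\ Rev.\ D \textbf{48} (1993)
1478, hep-ph/9302213.
\bibitem{Redmond} K.~Redmond and A.~L.~Erickcek, \emph{New constraints on
dark matter production during kination}, arXiv:1704.01056.
\bibitem{Visinelli} L.~Visinelli, \emph{(Non-)thermal production of WIMPs
during kination}, arXiv:1710.11006.
\bibitem{DEramo} F.~D'Eramo, N.~Fernandez and S.~Profumo, \emph{Dark matter
freeze-in production in fast-expanding universes}, arXiv:1712.07453.
\bibitem{Co} R.~T.~Co, F.~D'Eramo, L.~J.~Hall and D.~Pappadopulo,
\emph{Freeze-in dark matter with displaced signatures at colliders},
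arXiv:1506.07532.
\bibitem{Allahverdi} R.~Allahverdi, K.~Dutta and A.~Maharana,
\emph{Constraining non-thermal dark matter by CMB}, arXiv:1808.02659.
\bibitem{Bernal} N.~Bernal, S.~Mukherjee and J.~Unwin, \emph{Next-to-minimal
freeze-in dark matter}, arXiv:2604.00210.
\bibitem{DekaGeneral} K.~Deka, \emph{Freeze-in and ultra-relativistic
freeze-out during general reheating scenarios}, arXiv:2606.17155.
\bibitem{Boddy} K.~K.~Boddy, K.~Freese, G.~Montefalcone and B.~Shams Es
Haghi, \emph{Minimal dark matter freeze-in with low reheating temperatures
and implications for direct detection}, arXiv:2405.06226.
\bibitem{Kim} J.~Kim, J.~Kim and P.~Ko, \emph{Exothermic dark matter with a
dark Higgs: the LZ 248 keV event and the Galactic Center excess},
arXiv:2610.25423.
\bibitem{Sink} P.~N.~Bhattiprolu, R.~McGehee and A.~Pierce, \emph{Dark sink
enhances the direct detection of freeze-in dark matter}, arXiv:2312.14152.
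\end{thebibliography}
\end{document}
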